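\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{introA}{Theorem \ref{t:dual}}
\newtheorem*{introB}{Theorem \ref{t:plane}}
\newtheorem*{introC}{Theorem \ref{t:gap}}
\newtheorem*{introD}{Theorem \ref{t:suslin}}
\newtheorem*{introE}{Theorem \ref{t:dich}}
\newtheorem*{introF}{Corollary \ref{c:lelek}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
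\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[Duality for the topological Hausdorff dimension]{The topological Hausdorff dimension: Duality in the plane and its failure in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological Hausdorff dimension of Balka, Buczolich and Elekes measures how large a set must be removed from a space in order to make it zero-dimensional. They asked whether it takes every intermediate value on Borel subsets, and whether a large value is always caused by a thick family of disjoint continua. We answer both questions and find a sharp divide between the plane and space.

For compact planar sets we prove a duality theorem: the dimension is determined by the H\"older functions that vary only on the set. This yields thick families of disjoint continua, a Frostman lemma, and compact subsets of every intermediate dimension greater than $1$.

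In $\RR^n$, $n\ge 3$, all three conclusions fail as badly as possible. We prove an embedding theorem for one-dimensional compact spaces and apply it twice. First we obtain a pseudo-arc of topological Hausdorff dimension $n$ in which \emph{every} non-empty subset has topological Hausdorff dimension $0$ or $n$. Then we obtain a locally connected continuum of topological Hausdorff dimension $n$ in which every family of disjoint non-degenerate continua is countable.

Finally, we characterize the compact spaces whose topological Hausdorff dimension can be raised above $1$ by changing the metric. It follows that a question of Lelek, which Minc answered negatively in general, has an affirmative answer in the plane.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two classical theorems describe what a Borel set of large Hausdorff dimension in $\RR^n$ must contain. By Frostman's lemma it carries a well spread measure, and by the theorem of Besicovitch and Davies it has compact subsets of every smaller dimension, see \cite[Chapter~8]{Ma}. This paper is about the corresponding questions for the following notion of Balka, Buczolich and Elekes \cite{BBE}. We write $\dim_t$ and $\dim_H$ for the topological and the Hausdorff dimension, and give the empty set dimension $-1$ in every sense.

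\begin{definition}
The \emph{topological Hausdorff dimension} $\dim_{tH}X$ of a non-empty metric space $X$ is the infimum of those $d$ for which the open sets $U$ with $\dim_H\partial U\le d-1$ form a basis of $X$.
\end{definition}

This number lies between $\dim_tX$ and $\dim_HX$. It was introduced because it determines the size of the level sets of the generic continuous function on a compact space. For later developments see Balka \cite{B1,B2} and DiMarco \cite{DM}.

An upper bound for $\dim_{tH}$ requires only one good basis, while a lower bound has to deal with all of them. The lower bounds in \cite{BBE} for products, for the Sierpi\'nski carpet and for fractal percolation share one mechanism: the set contains so many disjoint continua that no small set can meet them all. Balka, Buczolich and Elekes posed two problems about the general structure of sets of large dimension. The first asks for an analogue of the Besicovitch--Davies theorem, and the second asks whether the above mechanism is the only one.

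\begin{problem}[{\cite[Problem~8.1]{BBE}}]\label{p:darboux}
Suppose that $B\subseteq\RR^n$ is Borel and $1\le c<\dim_{tH}B$. Must some Borel subset of $B$ have topological Hausdorff dimension exactly $c$?
\end{problem}

\begin{problem}[{\cite[Problem~8.2]{BBE}}]\label{p:disjoint}
Suppose that $K$ is a compact metric space with $\dim_{tH}K\ge c$. Can one find pairwise disjoint non-degenerate continua in $K$ so that no set of Hausdorff dimension less than $c-1$ meets all of them?
\end{problem}

To our knowledge both problems have remained open. There is also a natural candidate for a Frostman lemma. Let us call a Borel probability measure $\mu$ on the non-degenerate subcontinua of $K$ an \emph{$s$-flow} if there is a constant $L$ such that
\[
\mu\left(\{C: C\cap B(x,r)\neq\emptyset\}\right)\le Lr^s\quad\textrm{for all } x \textrm{ and } r>0.
\]
If $K$ carries an $s$-flow then $\dim_{tH}K\ge1+s$, and a converse would be a max-flow min-cut theorem for this dimension.

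\bigskip

We now state the results in the order in which they are proved.

\bigskip

In Section~\ref{s:plane} we treat planar sets. An \emph{$s$-staircase} of a compact set $K\subseteq\RR^2$ is a non-constant real function $f$ on a rectangle $R$ which satisfies $|f(x)-f(y)|\le|x-y|^s$ and is constant on each component of $R\setminus K$. We use the convention $\sup\emptyset=0$.

\begin{introA}
If $K\subseteq\RR^2$ is compact and $\dim_tK>0$ then
\[
\dim_{tH}K=1+\sup\{s>0: K\textrm{ has an $s$-staircase}\}.
\]
\end{introA}

The level sets of staircases supply all three kinds of structure.

\begin{introB}
Let $K\subseteq\RR^2$ be compact with $\dim_tK>0$.
\begin{enumerate}[(i)]
\item There are pairwise disjoint non-degenerate continua in $K$ such that every set meeting all of them has Hausdorff dimension at least $\dim_{tH}K-1$.
\item $K$ carries an $s$-flow whenever $0<s<\dim_{tH}K-1$.
\item If $1<c<\dim_{tH}K$ then $\dim_{tH}K'=c$ for some compact $K'\subseteq K$.
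\end{enumerate}
\end{introB}

In Section~\ref{s:embedding} we prove our main tool in higher dimensions. Suppose that a one-dimensional compact space comes with a rich system of closed subsets that do not overlap too much. We embed the space into $\RR^n$, $n\ge3$, so that every set of Hausdorff dimension less than $n-1$ is avoided by one of these subsets. This turns both problems into questions of pure topology.

\bigskip

In Section~\ref{s:gap} we apply it to Problem~\ref{p:darboux}. Recall that the pseudo-arc is a one-dimensional hereditarily indecomposable continuum.

\begin{introC}
Let $n\ge3$. Every hereditarily indecomposable continuum of topological dimension $1$ has a homeomorphic copy $P\subseteq\RR^n$ such that for every non-empty $Y\subseteq P$
\[
\dim_{tH}Y=\begin{cases}0&\textrm{if }\dim_tY=0,\\ n&\textrm{if }\dim_tY=1.\end{cases}
\]
\end{introC}

Thus every intermediate value can be missing, even if the set is compact and arbitrary subsets are allowed. The closest phenomenon that we know of belongs to infinite-dimensional topology. Henderson \cite{He} constructed an infinite-dimensional compact space with no compact subset of finite positive topological dimension, and Walsh \cite{Wa} removed the compactness assumption on the subset. For $\dim_t$ such a gap requires infinite dimension, while for $\dim_{tH}$ it occurs already in $\RR^3$. The same set $P$ carries no $s$-flow for any $s>0$, see Corollary~\ref{c:noflow}.

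\bigskip

In Section~\ref{s:suslin} we turn to Problem~\ref{p:disjoint}. A compact space is \emph{Suslinian} if each family of pairwise disjoint non-degenerate continua in it is countable.

\begin{introD}
For every $n\ge3$ there is a locally connected Suslinian continuum $K\subseteq\RR^n$ with $\dim_{tH}K=n$.
\end{introD}

A countable family is met by a countable set, so this $K$ is a counterexample for every $c\in(1,n]$. Together with Theorem~\ref{t:plane} this shows that the answer to Problem~\ref{p:disjoint} is affirmative for all compact subsets of $\RR^n$ iff $n\le2$.

Theorem~\ref{t:suslin} has a topological predecessor. Lelek \cite{Le} asked in 1971 whether every Suslinian continuum contains a countable set that meets all of its non-degenerate subcontinua, and Minc \cite{Mi} found a counterexample. In our example not even a set of Hausdorff dimension less than $n-1$ meets all of them.

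\bigskip

In Section~\ref{s:lelek} we make the connection with Lelek's question precise.

\begin{introE}
Let $X$ be a compact metric space. If a countable set meets every non-degenerate continuum in $X$ then $\dim_{tH}Y\le1$ for every metric space $Y$ homeomorphic to $X$. Otherwise $\dim_{tH}Y=\infty$ for some such $Y$.
\end{introE}

Its proof, combined with staircases, gives a purely topological statement for which we know of no earlier proof.

\begin{introF}
A compact planar set is Suslinian iff a countable set meets all of its non-degenerate subcontinua.
\end{introF}

Section~\ref{s:open} contains some open problems. In particular, we do not settle Problem~\ref{p:darboux} for general Borel subsets of the plane.

\section{Preliminaries}

In a metric space $B(x,r)$ and $U(x,r)$ are the closed and the open ball, and $B(E,r)$ and $U(E,r)$ are the closed and the open $r$-neighborhood of a set $E$. We write $\cl E$, $\inter E$ and $\partial E$ for closure, interior and boundary. The $s$-dimensional Hausdorff content is denoted by $\mathcal{H}^s_\infty$; it has the same null sets as the Hausdorff measure $\mathcal{H}^s$.

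A \emph{continuum} is a non-empty compact connected metric space. It is \emph{non-degenerate} if it has more than one point, and \emph{hereditarily indecomposable} if of any two intersecting subcontinua one contains the other. A \emph{transversal} of $X$ is a set that meets every non-degenerate continuum in $X$.

From \cite{BBE} we need the following, see Section~4, Theorem~3.6 and Remark~8.3 there.

\begin{theorem}[Balka--Buczolich--Elekes]\label{t:BBE}
Let $X$ be a non-empty separable metric space.
\begin{enumerate}[(i)]
\item $\dim_tX\le\dim_{tH}X\le\dim_HX$, and $\dim_{tH}X=0$ iff $\dim_tX=0$. Moreover, $\dim_{tH}$ is monotone, and it is countably stable for closed subsets of $X$.
\item $\dim_{tH}X=1+\min\{\dim_HA: A\subseteq X,\ \dim_t(X\setminus A)\le0\}$.
\item If $X$ is compact then $\dim_{tH}X=1+\min\{\dim_HA: A\textrm{ is a transversal of }X\}$.
\end{enumerate}
\end{theorem}

The next two facts collect classical results, see \cite{Na} and \cite[Chapter~1]{En}, respectively.

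\begin{fact}\label{f:cont}
Let $X$ be a compact metric space and $C$ a non-degenerate continuum.
\begin{enumerate}[(i)]
\item The continua in $X$ form a compact space in the Hausdorff metric.
\item If $E,F\subseteq X$ are closed and no component of $X$ meets both, then some clopen set contains $E$ and misses $F$.
\item Every non-empty open subset of $C$ contains a non-degenerate continuum.
\item If $g\colon C\to\RR$ is continuous and $[a,b]\subseteq g(C)$, then $g$ maps some subcontinuum of $C$ onto $[a,b]$.
\item If $C$ is a finite union of continua of diameter less than $\varepsilon$ for every $\varepsilon>0$, then $C$ is locally connected.
\end{enumerate}
\end{fact}

\begin{fact}\label{f:dim}
Let $X$ be a compact metric space.
\begin{enumerate}[(i)]
\item If $E,F\subseteq X$ are disjoint closed sets and $Z\subseteq X$ satisfies $\dim_tZ\le0$, then there are disjoint open sets $G\supseteq E$ and $H\supseteq F$ with $Z\subseteq G\cup H$.
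\item If $\dim_tX\le1$ then $X$ embeds into $[0,1]^3$, and every open cover of $X$ has a finite open refinement that covers no point more than twice.
\item We have $\dim_tX\le1$ if $X$ is a countable union of compact spaces of topological dimension at most $1$, or the limit of an inverse sequence of such spaces, or if $X$ maps continuously to such a space with totally disconnected fibers.
\end{enumerate}
\end{fact}

A \emph{rectangle} is a product of two non-degenerate compact intervals. We use two standard properties of a rectangle $R$. No totally disconnected compact set separates $R$, and a continuum in $R$ that joins two opposite sides meets every continuum in $R$ that joins the other two.

\section{An equivalent definition in the plane}\label{s:plane}

Throughout this section $K\subseteq\RR^2$ is compact. In Section~\ref{s:lelek} we will need moduli of continuity other than powers, so we allow them from the start.

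\begin{definition}
A \emph{gauge} is a continuous non-decreasing $\varphi\colon[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. A \emph{$\varphi$-staircase} of $K$ is a non-constant function $f\colon R\to\RR$ on a rectangle $R$ such that $|f(x)-f(y)|\le\varphi(|x-y|)$ for all $x,y\in R$, and $f$ is constant on each component of $R\setminus K$. For $\varphi(r)=r^s$ we call it an \emph{$s$-staircase}. We put
\[
I(f)=(\inter f(R))\setminus f(R\setminus K).
\]
\end{definition}

As $R\setminus K$ has countably many components, $I(f)$ is a non-empty open interval with countably many points removed.

\begin{theorem}\label{t:dual}
If $K\subseteq\RR^2$ is compact and $\dim_tK>0$ then
\[
\dim_{tH}K=1+\sup\{s>0: K\textrm{ has an $s$-staircase}\}.
\]
Moreover, $K$ has an $s$-staircase whenever $0<s<\dim_{tH}K-1$.
\end{theorem}

Each inequality needs a lemma.

\begin{lemma}\label{l:levels}
Let $f\colon R\to\RR$ be a $\varphi$-staircase of $K$. For every $t\in I(f)$ there is a non-degenerate continuum $C_t\subseteq K\cap f^{-1}(t)$. If $f$ is an $s$-staircase, $\emptyset\ne T\subseteq I(f)$, and $A$ meets $C_t$ for every $t\in T$, then $\dim_HA\ge s\dim_HT$.
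\end{lemma}

\begin{proof}
For $t\in I(f)$ the compact set $f^{-1}(t)$ lies in $K$ and separates $R$, so it is not totally disconnected. For the second claim note that $T\subseteq f(A\cap R)$, and $f$ multiplies Hausdorff dimension by at most $1/s$.
\end{proof}

In the next proof we build a staircase as a distance function. This imitates the construction of maximal flows in planar networks from distances in the dual graph, see Hassin \cite{Ha}.

\begin{lemma}\label{l:cheap}
Suppose that $K$ has no $\varphi$-staircase. Then for every $\varepsilon>0$ there are countably many non-empty bounded open sets $O_i\subseteq\RR^2$ such that $\sum_i\varphi(\diam O_i)<\varepsilon$ and $\bigcup_iO_i$ is a transversal of $K$.
\end{lemma}

\begin{proof}
Let $R$ be a rectangle. For $x,y\in R$ let the step from $x$ to $y$ be free if $x$ and $y$ lie in the same component of $R\setminus K$, and let it cost $\varphi(|x-y|)$ otherwise. Let $f(x)$ be the infimum of the total costs of the finite sequences of steps in $R$ leading from the lower left corner to $x$. Then $|f(x)-f(y)|\le\varphi(|x-y|)$, and $f$ is constant on each component of $R\setminus K$. Since $f$ is not a staircase, it is identically $0$.

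Hence the upper right corner can be reached at arbitrarily small cost. Replace every free step by a path in $R\setminus K$ and every other step by a line segment. We obtain a path in $R$ that joins both pairs of opposite sides and meets $K$ only within these segments.

Let $R_1,R_2,\dots$ be the rectangles with rational vertices. In $R_j$ choose such a path $\gamma_j$ of cost less than $2^{-j}\varepsilon$, and enlarge its segments to open sets so slightly that the sum of $\varphi(\diam O)$ over these sets $O$ is still less than $2^{-j}\varepsilon$. Let the $O_i$ be all the open sets so obtained.

Let $C\subseteq K$ be a non-degenerate continuum. One of the coordinates is non-constant on $C$, so by Fact~\ref{f:cont}(iv) a subcontinuum of $C$ lies in some $R_j$ and joins two of its opposite sides. It meets $\gamma_j$, necessarily at a point of some $O_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dual}]
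We have $\dim_{tH}K\ge\dim_tK\ge1$. If $K$ has an $s$-staircase then every transversal has Hausdorff dimension at least $s$ by Lemma~\ref{l:levels}, so $\dim_{tH}K\ge1+s$ by Theorem~\ref{t:BBE}(iii).

Suppose that $s>0$ and $K$ has no $s$-staircase. By Lemma~\ref{l:cheap} there are open transversals $G_j$ with $\mathcal{H}^s_\infty(G_j)<1/j$. By Fact~\ref{f:cont}(iii) the set $G_j\cap C$ is dense in $C$ for every non-degenerate continuum $C\subseteq K$. Baire's theorem, applied in $C$, shows that $A=\bigcap_jG_j$ is a transversal. As $\mathcal{H}^s_\infty(A)=0$, we obtain $\dim_{tH}K\le1+s$.
\end{proof}

In order to reach exact values we need a simple localization.

\begin{fact}\label{f:local}
If $\dim_tK>0$ then there are $x\in K$ and pairwise disjoint compact sets $K_i\subseteq K\cap B(x,1/i)$ with $\dim_{tH}K_i\to\dim_{tH}K$.
\end{fact}

\begin{proof}
By compactness and stability for closed sets there is $x\in K$ such that $\dim_{tH}(K\cap B(x,r))=\dim_{tH}K$ for all $r>0$. Put $A_j=\{y\in K:2^{-j-1}\le|y-x|\le2^{-j}\}$. Countable stability gives $\limsup_j\dim_{tH}A_j=\dim_{tH}K$, so a suitable subsequence of $(A_j)$ works.
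\end{proof}

\begin{theorem}\label{t:plane}
Let $K\subseteq\RR^2$ be compact with $\dim_tK>0$.
\begin{enumerate}[(i)]
\item There are pairwise disjoint non-degenerate continua in $K$ such that every set meeting all of them has Hausdorff dimension at least $\dim_{tH}K-1$.
\item $K$ carries an $s$-flow whenever $0<s<\dim_{tH}K-1$.
\item If $1<c<\dim_{tH}K$ then $\dim_{tH}K'=c$ for some compact $K'\subseteq K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\sigma=\dim_{tH}K-1$, and let $x$ and $K_i$ be given by Fact~\ref{f:local}.

Let us first prove $(i)$. If $\sigma=0$ then a single non-degenerate continuum suffices. Otherwise, for large $i$ the set $K_i$ has an $s_i$-staircase, where $s_i\to\sigma$. The continua provided by Lemma~\ref{l:levels} for all these staircases are pairwise disjoint, and a set meeting all of them has Hausdorff dimension at least $\sup_is_i=\sigma$.

Next we prove $(ii)$. Let $f\colon R\to\RR$ be an $s$-staircase. The continua $C\subseteq K\cap R$ of diameter at least $1/j$ on which $f$ is constant form a compact family $\mathcal{C}_j$, and the value $F(C)$ of $f$ on $C$ is continuous on it. The compact sets $F(\mathcal{C}_j)$ cover $I(f)$, so one of them has Lebesgue measure $m>0$. Lift its normalized Lebesgue measure to a measure $\mu$ on $\mathcal{C}_j$ by a Borel right inverse of $F$. On the continua meeting a given ball of radius $r$ the values of $F$ differ by at most $(2r)^s$, so these continua have measure at most $(2r)^s/m$.

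For $(iii)$ we first show that if $0<a<b<\sigma$ then some compact subset of $K$ has topological Hausdorff dimension in $[1+a,1+b]$. Choose $s\in(a,\sigma)$ with $b+s-a>\sigma$, and an $s$-staircase $f\colon R\to\RR$. Let $T\subseteq\RR$ be a central Cantor set of dimension $a/s$. The Lebesgue measure of $B(T,r)$ is at most $Lr^{1-a/s}$ for $0\le r\le1$, where $L$ is a constant. We take $T$ so small that $T+y\subseteq\inter f(R)$ for all $y$ in a non-empty open interval $Y$. For $y\in Y$ let
\[
K^y=K\cap f^{-1}(T+y).
\]
Lemma~\ref{l:levels}, applied to $(T+y)\cap I(f)$, gives $\dim_{tH}K^y\ge1+a$.

Let $A$ be a transversal of $K$ with $\dim_HA=\sigma$. Given $\varepsilon\in(0,1)$, cover $A\cap R$ by compact sets $E_j\subseteq R$ with $\sum_j(\diam E_j)^{b+s-a}<\varepsilon$. The set $E_j$ can meet $K^y$ only if $y\in f(E_j)-T$, and the latter set has measure at most $L(\diam E_j)^{s-a}$. Therefore $\mathcal{H}^b_\infty(A\cap K^y)$ is bounded by the function
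\[
y\mapsto\sum_{j:\ y\in f(E_j)-T}(\diam E_j)^b,
\]
whose integral is at most $L\varepsilon$. Thus $\mathcal{H}^b_\infty(A\cap K^y)=0$ for almost every $y\in Y$. Since $A\cap K^y$ is a transversal of $K^y$, we get $\dim_{tH}K^y\le1+b$ for these $y$.

Now apply this to $K_i$ in place of $K$. For large $i$ we obtain compact sets $K_i'\subseteq K_i$ with $c-1/i\le\dim_{tH}K_i'\le c$. The set $K'=\{x\}\cup\bigcup_iK_i'$ is compact, and $\dim_{tH}K'=c$ by countable stability.
\end{proof}

\section{Embeddings that avoid small sets}\label{s:embedding}

The goal of this section is the following theorem.

\begin{theorem}\label{t:embed}
Let $n\ge3$, and let $N_1,N_2,\dots$ be positive integers with $\log N_k=O(k^p)$ for some $p\in\NN^+$. There are positive integers $M_1,M_2,\dots$ with the following property.

Let $X$ be a compact metric space with $\dim_tX\le1$. For each $k\ge1$ let $X_{k,1},\dots,X_{k,M_k}$ be closed subsets of $X$ such that every point lies in $X_{k,i}$ for at most $N_k$ indices $i$. Then there is an embedding $h\colon X\to[0,1]^n$ such that for every $A\subseteq\RR^n$ with $\dim_HA<n-1$ and every $k_0\ge1$ one can choose indices $i_k$ $(k\ge k_0)$ with
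\[
A\cap h\Big(\bigcap_{k\ge k_0}X_{k,i_k}\Big)=\emptyset.
\]
\end{theorem}

At each scale we list all the patterns that a small set can form, and assign one of the closed sets to each pattern. This set will avoid its pattern. Indexing parts of a space by all possible obstacles is an old device of dimension theory, compare \cite{RSW,Wa}. Here the list is enormous, but each point of $X$ has to avoid only $N_k$ of the patterns, and this leaves enough room.

\begin{notation}
Fix $n$, $(N_k)$ and $p$ as in the theorem. Let $\ell_0=1$, and for $k\ge1$ let
\[
m_k=4n\,2^{k^{p+1}},\qquad q_k=8km_k,\qquad \ell_k=\frac{\ell_{k-1}}{q_k},\qquad b_k=\frac{m_k^{n-1}}{4^{n+1}nN_k}.
\]
A \emph{cube of level $k$} is a closed cube of the grid $\ell_k\ZZ^n$ contained in $[0,1]^n$. The side length of a cube $Q$ is $\ell(Q)$. For $k\ge1$ a family of cubes of level $k$ is \emph{sparse} if each cube of level $k-1$ contains at most $b_k$ of its members. Let $\mathcal{B}_{k,1},\dots,\mathcal{B}_{k,M_k}$ be all the sparse families of level $k$, including the empty one. This defines $M_k$. Let $B_{k,i}=\bigcup\mathcal{B}_{k,i}$.

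Let $\Sigma_k$ be the union of the edges of the grid $\ell_k\ZZ^n$, that is, the set of points with at most one coordinate outside $\ell_k\ZZ$. In this section distances in $\RR^n$ are measured in the maximum norm $\|\cdot\|$.
\end{notation}

The first lemma says that our list of patterns is complete.

\begin{lemma}\label{l:cover}
If $A\subseteq[0,1]^n$, $\dim_HA<n-1$ and $k_0\ge1$, then $A\subseteq\bigcup_{k\ge k_0}B_{k,i_k}$ for suitable indices $i_k$.
\end{lemma}

\begin{proof}
Choose positive $s,t$ with $\dim_HA<s<t<n-1$. We have $\log q_k\sim k^{p+1}\log2$, so $\log\ell_{k+1}/\log\ell_k\to1$ and $\log b_k/\log q_k\to n-1$. Hence there is $k_1\ge k_0$ such that
\[
\ell_k^t\le\ell_{k+1}^s\quad\textrm{and}\quad q_k^t\le b_k\qquad(k\ge k_1).
\]
A ball with diameter in $(\ell_{k+1},\ell_k]$ meets at most $3^n$ cubes of level $k$. As $\mathcal{H}^s(A)=0$, the first inequality shows that $A$ can be covered by a family $\mathcal{Q}$ of cubes of various levels with $\sum_{Q\in\mathcal{Q}}\ell(Q)^t<\ell_{k_1}^t$.

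Call a cube $Q$ \emph{heavy} if
\[
\sum_{Q'\in\mathcal{Q},\ Q'\subseteq Q}\ell(Q')^t\ge\ell(Q)^t.
\]
The members of $\mathcal{Q}$ are heavy, so the maximal heavy cubes cover $A$. No cube of level at most $k_1$ is heavy. For $k>k_1$, a cube of level $k-1$ that is not heavy contains fewer than $q_k^t\le b_k$ heavy cubes of level $k$. Thus for every $k\ge k_0$ the maximal heavy cubes of level $k$ form a sparse family.
\end{proof}

The second lemma carries out the construction at a single scale.

\begin{lemma}\label{l:route}
Let $X$ and $X_{k,i}$ be as in Theorem~\ref{t:embed}, let $k\ge1$, and let $f\colon X\to\RR^n$ be continuous. There is a continuous $g\colon X\to\Sigma_k$ such that $\|g(x)-f(x)\|\le m_k\ell_k$ for all $x\in X$, and
\[
\|g(x)-z\|\ge\ell_k\quad\textrm{whenever }x\in X_{k,i}\textrm{ and }z\in B_{k,i}.
\]
\end{lemma}

\begin{proof}
We rescale so that $\ell_k=1$, and write $m=m_k$. Every $x\in X$ has an open neighborhood $W(x)$ on which $\|f-f(x)\|<1/2$, and which meets only those sets $X_{k,i}$ that contain $x$. By Fact~\ref{f:dim}(ii) there is a finite cover of $X$ by non-empty open sets $G_v\subseteq W(x_v)$ that covers no point more than twice. Let $\Gamma$ be its nerve: the graph with vertices $v$ in which $v\neq w$ are joined if $G_v\cap G_w\ne\emptyset$. A partition of unity gives a continuous $\psi\colon X\to\Gamma$ such that $\psi(x)=v$ if $G_v$ is the only member containing $x$, and $\psi(x)$ lies on the edge $vw$ if $x\in G_v\cap G_w$.

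For each vertex $v$ let
\[
Q_v=\lfloor f(x_v)\rfloor+\{0,\dots,m-1\}^n,
\]
where the integer part is taken in each coordinate. Let $F_v$ be the set of points of $Q_v$ that belong to $B_{k,i}$ for some $i$ with $x_v\in X_{k,i}$. There are at most $N_k$ such indices $i$. The cubes of level $k$ that meet $Q_v$ lie in at most $2^n$ cubes of level $k-1$, because $m+1<q_k$, and each of them contains $2^n$ lattice points. Hence
\[
\#F_v\le4^nN_kb_k=\frac{m^{n-1}}{4n}.
\]

For $z,u\in\ZZ^n$ let $\gamma(z,u)\subseteq\Sigma_k$ be the path from $z$ to $u$ that changes the coordinates one at a time, in increasing order of their indices. Let $z$ and $u$ be independent uniform random points of $Q_v$. The $j$th segment of $\gamma(z,u)$ can contain a given lattice point only if $u_1,\dots,u_{j-1},z_{j+1},\dots,z_n$ take prescribed values, which has probability at most $m^{1-n}$. So $\gamma(z,u)$ meets $F_v$ with probability at most $1/4$. Therefore we can fix $z_v\in Q_v$ such that
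\[
\#\{u\in Q_v:\gamma(z_v,u)\cap F_v\ne\emptyset\}\le m^n/4.
\]
In particular $z_v\notin F_v$.

If $vw$ is an edge then $\|f(x_v)-f(x_w)\|<1$, so $\#(Q_v\cap Q_w)\ge(m-1)^n\ge3m^n/4$ by $m\ge4n$. Thus there is $u\in Q_v\cap Q_w$ such that $\gamma(z_v,u)$ misses $F_v$ and $\gamma(z_w,u)$ misses $F_w$. Define a continuous $\theta\colon\Gamma\to\Sigma_k$ by $\theta(v)=z_v$, and by letting $\theta$ run on the edge $vw$ through $\gamma(z_v,u)$ and then backwards through $\gamma(z_w,u)$. Let $g=\theta\circ\psi$.

For every $x\in X$ there is $v$ with $x\in G_v$ such that $g(x)$ lies on a lattice path $\gamma$ (possibly a single point) all of whose lattice points are in $Q_v\setminus F_v$. Hence $\|g(x)-f(x)\|\le(m-1)+1/2\le m$. If $x\in X_{k,i}$ then $x_v\in X_{k,i}$ by the choice of $W(x_v)$, so no lattice point of $\gamma$ is in $B_{k,i}$. An edge and a cube of the unit grid with no common vertex are at distance at least $1$, and the lemma follows.
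\end{proof}

It remains to combine the scales and to achieve injectivity. For the latter we use the classical observation that in dimension at least $3$ small diagonal translates of $\Sigma_k$ are pairwise disjoint. This is the only place where $n\ge3$ is needed.

\begin{proof}[Proof of Theorem~\ref{t:embed}]
Take countably many continuous functions $X\to[0,1]$ that separate points, and list them as $u_1,u_2,\dots$ so that each appears infinitely often. Let $h_0\equiv(1/2,\dots,1/2)$. Given $h_{k-1}$, let $g_k$ be the map provided by Lemma~\ref{l:route} for $f=h_{k-1}$, and define
\[
h_k(x)=g_k(x)+\frac{\ell_ku_k(x)}{2}\,(1,\dots,1).
\]
Then $\|h_k-h_{k-1}\|\le2m_k\ell_k=\ell_{k-1}/(4k)$. So the $h_k$ converge uniformly to a continuous map $h$, and
\begin{equation}\label{e:tail}
\|h(x)-h_k(x)\|\le\frac{\ell_k}{2(k+1)}\qquad(x\in X,\ k\ge0).
\end{equation}
For $k=0$ this gives $h(X)\subseteq[0,1]^n$. For $k\ge1$ it gives $\|h-g_k\|\le3\ell_k/4$, hence
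\[
h(X_{k,i})\cap B_{k,i}=\emptyset\quad\textrm{for all }k\textrm{ and }i.
\]
Applying Lemma~\ref{l:cover} to $A\cap[0,1]^n$ we obtain the required indices $i_k$.

Finally we check that $h$ is one-to-one. For $z\in\RR^n$ let $\chi_k(z)$ be the median of the three numbers $\dist(z_j/\ell_k,\ZZ)$, $j=1,2,3$. Then $\chi_k$ is $1/\ell_k$-Lipschitz. At least two of the first three coordinates of $g_k(x)$ lie in $\ell_k\ZZ$, so $\chi_k(h_k(x))=u_k(x)/2$. If $h(x)=h(y)$ then \eqref{e:tail} yields $|u_k(x)-u_k(y)|\le2/(k+1)$ for every $k$. By the choice of the sequence $(u_k)$ this forces $x=y$. As $X$ is compact, $h$ is an embedding.
\end{proof}

\section{Application I: A continuum with no subset of intermediate dimension}\label{s:gap}

In this section we answer Problem~\ref{p:darboux}.

\begin{theorem}\label{t:gap}
Let $n\ge3$. Every hereditarily indecomposable continuum of topological dimension $1$ has a homeomorphic copy $P\subseteq\RR^n$ such that for every non-empty $Y\subseteq P$
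\[
\dim_{tH}Y=\begin{cases}0&\textrm{if }\dim_tY=0,\\ n&\textrm{if }\dim_tY=1.\end{cases}
\]
\end{theorem}

The idea is that in such a continuum a separating set contains many disjoint smaller separating sets. We choose among them infinitely often, once at each scale, so that the limit avoids a given small set.

\subsection{Preparation}

Fix a hereditarily indecomposable continuum $X$. All topological notions in this subsection are relative to $X$.

\begin{definition}
Let $E,F,E',F'\subseteq X$. A \emph{gate from $(E,F)$ to $(E',F')$} is a pair $(U,V)$ of disjoint open sets with
\[
E\subseteq U,\qquad F\subseteq V,\qquad\partial U\subseteq E',\qquad\partial V\subseteq F'.
\]
Its \emph{core} is the closed set $X\setminus(U\cup V)$.
\end{definition}

Gates can be composed.

\begin{lemma}\label{l:compose}
Let $(U,V)$ be a gate from $(E,F)$ to $(E',F')$, and $(U',V')$ a gate from $(E',F')$ to $(E'',F'')$. Then there is a gate $(U'',V'')$ from $(E,F)$ to $(E'',F'')$ with $U\subseteq U''$ and $V\subseteq V''$, whose core is the intersection of the two cores.
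\end{lemma}

\begin{proof}
The sets $U''=U\cup(U'\setminus\cl V)$ and $V''=V\cup(V'\setminus\cl U)$ are open and disjoint. Since $\partial V\subseteq F'\subseteq V'$, we have $U'\setminus\cl V=U'\setminus V$, and similarly $V'\setminus\cl U=V'\setminus U$. Thus $U''\cup V''=U\cup V\cup U'\cup V'$, which is the claim about the cores.

A point $x\in\partial U''$ lies in $\cl U\cup\cl U'$ and outside $U''\cup V''$. As $\cl U\subseteq U\cup U'$, we get $x\in\cl U'\setminus U'\subseteq E''$. In the same way $\partial V''\subseteq F''$.
\end{proof}

The case $M=2$ of the next lemma is a form of the folding property of hereditarily indecomposable continua found by Krasinkiewicz and Minc \cite{KM}. We include the proof.

\begin{lemma}\label{l:fold}
Let $E,F\subseteq X$ be disjoint non-empty closed sets, $\delta>0$ and $M\in\NN^+$. There are $M$ gates from $(E,F)$ to $(B(E,\delta),B(F,\delta))$ with pairwise disjoint cores.
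\end{lemma}

\begin{proof}
First let $G\supseteq E$ and $H\supseteq F$ be disjoint open sets. We construct two gates from $(E,F)$ to $(\cl G,\cl H)$ with disjoint cores.

Let $C_E$ be the union of the components of $X\setminus H$ that meet $E$, and $C_F$ the union of the components of $X\setminus G$ that meet $F$. Both are closed by Fact~\ref{f:cont}(i). A component of the first kind meets $G$ and misses $H$, while one of the second kind meets $H$ and misses $G$. Neither can contain the other, so they are disjoint by hereditary indecomposability. Hence $C_E$ and $C_F$ have disjoint open neighborhoods $O_E$ and $O_F$. By Fact~\ref{f:cont}(ii) there are a relatively clopen subset $X_E$ of $X\setminus H$ and a relatively clopen subset $X_F$ of $X\setminus G$ such that
\[
E\subseteq X_E\subseteq O_E\quad\textrm{and}\quad F\subseteq X_F\subseteq O_F.
\]
The set $G\cap X_E$ is open and $\partial X_E\subseteq\cl H$. So $(G\cap X_E,X\setminus X_E)$ is a gate from $(E,F)$ to $(\cl G,\cl H)$ with core in $O_E$. Likewise $(X\setminus X_F,H\cap X_F)$ is such a gate with core in $O_F$.

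Now choose $j\ge1$ with $2^j\ge M$, and let $\eta=\min\{\delta,\dist(E,F)/3\}/j$. Put $E_i=B(E,i\eta)$ and $F_i=B(F,i\eta)$. For $0\le i<j$ apply the above to $E_i$ and $F_i$ with $G=U(E,(i+1)\eta)$ and $H=U(F,(i+1)\eta)$. We get two gates from $(E_i,F_i)$ to $(E_{i+1},F_{i+1})$ with disjoint cores. Choosing one of them for each $i$ and using Lemma~\ref{l:compose} we obtain $2^j$ gates as required.
\end{proof}

\subsection{Proof of Theorem~\ref{t:gap}}

Let $X$ be a hereditarily indecomposable continuum with $\dim_tX=1$. By Fact~\ref{f:dim}(ii) we may assume that $X\subseteq[0,1]^3$, with the Euclidean metric.

For $k\ge1$ divide $[0,1]^3$ into closed cubes of side length $\delta_k=\frac{1}{3k(k+1)}$. There are at most $216k^6$ of them. Let $\mathcal{P}_k$ be the set of pairs $(E,F)$ of disjoint non-empty sets, each of which is the intersection of $X$ with a union of such cubes. Then $\#\mathcal{P}_k\le N_k$, where $N_k=4^{216k^6}$. Let $(M_k)$ be given by Theorem~\ref{t:embed} for this sequence.

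For every $(E,F)\in\mathcal{P}_k$ use Lemma~\ref{l:fold} to fix $M_k$ gates from $(E,F)$ to $(B(E,\delta_k),B(F,\delta_k))$ with pairwise disjoint cores $S_{k,i}(E,F)$, $1\le i\le M_k$. Define
\[
X_{k,i}=\bigcup_{(E,F)\in\mathcal{P}_k}S_{k,i}(E,F).
\]These sets are closed, and a point lies in $X_{k,i}$ for at most $N_k$ indices $i$. Let $h$ be the embedding given by Theorem~\ref{t:embed}, and let $P=h(X)$.

\begin{lemma}\label{l:add}
If $Z,A\subseteq X$ satisfy $\dim_tZ\le0$ and $\dim_Hh(A)<n-1$, then $\dim_t(Z\cup A)\le0$.
\end{lemma}

\begin{proof}
Let $x\in X$, and let $r>0$ be so small that $X\setminus U(x,r)\ne\emptyset$. It suffices to find an open $U\subseteq X$ with $x\in U\subseteq U(x,r)$ whose boundary misses $Z\cup A$.

By Fact~\ref{f:dim}(i) there are disjoint open sets $G\ni x$ and $H\supseteq X\setminus U(x,r)$ with $Z\subseteq G\cup H$. Let
\[
G_k=\{y\in X:\dist(y,X\setminus G)\ge1/k\},
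\]
and let $E_k$ be the intersection of $X$ with the union of the cubes of side length $\delta_k$ that meet $G_k$. Define $H_k$ and $F_k$ from $H$ in the same way. Choose $k_0$ with $x\in G_{k_0}$ and $X\setminus U(x,r)\subseteq H_{k_0}$. The cubes have diameter less than $2\delta_k$, and $3\delta_k=\frac1k-\frac1{k+1}$. Therefore
\[
B(E_k,\delta_k)\subseteq G_{k+1}\subseteq E_{k+1}\quad\textrm{and}\quad B(F_k,\delta_k)\subseteq H_{k+1}\subseteq F_{k+1}\qquad(k\ge k_0).
\]
In particular $(E_k,F_k)\in\mathcal{P}_k$, and the gates fixed for this pair are gates from $(E_k,F_k)$ to $(E_{k+1},F_{k+1})$.

By the choice of $h$ there are indices $i_k$ such that $\bigcap_{k\ge k_0}X_{k,i_k}$ misses $A$. Compose, one after the other, the gates with cores $S_{k,i_k}(E_k,F_k)$ for $k=k_0,k_0+1,\dots$. Lemma~\ref{l:compose} gives gates $(U_k,V_k)$ for which both sequences $(U_k)$ and $(V_k)$ increase. So $U=\bigcup_kU_k$ and $V=\bigcup_kV_k$ are disjoint open sets containing $E_{k_0}$ and $F_{k_0}$, respectively. Hence $x\in U\subseteq U(x,r)$, and
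\[
\partial U\subseteq X\setminus(U\cup V)=\bigcap_{k\ge k_0}S_{k,i_k}(E_k,F_k).
\]
The last set misses $A$ by the choice of the indices. It also misses $\bigcup_{k\ge k_0}(E_k\cup F_k)=G\cup H$, and thus it misses $Z$.
\end{proof}

Now let $Y\subseteq P$ be non-empty. By Theorem~\ref{t:BBE}(i) we have $\dim_{tH}Y\le n$, and $\dim_{tH}Y=0$ if $\dim_tY=0$. If $\dim_{tH}Y<n$ then by Theorem~\ref{t:BBE}(ii) the set $Y$ is the union of a set of topological dimension at most $0$ and a set of Hausdorff dimension less than $n-1$. Lemma~\ref{l:add} yields $\dim_tY=0$. This proves Theorem~\ref{t:gap}. \qed

\bigskip

The same set shows that there is no Frostman lemma in space.

\begin{corollary}\label{c:noflow}
The continuum $P$ satisfies $\dim_{tH}P=n$, but it carries no $s$-flow for any $s>0$.
\end{corollary}

\begin{proof}
Suppose that $\mu$ is an $s$-flow. We may assume $s<1$. Let $D_j(C)$ be the number of closed dyadic subcubes of $[0,1]^n$ of side length $2^{-j}$ that meet $C$. Then $\int D_j\,\mathrm{d}\mu=O(2^{j(n-s)})$. By Fatou's lemma there is a non-degenerate continuum $C\subseteq P$ with $\liminf_j2^{-j(n-s)}D_j(C)<\infty$, and so $\dim_HC\le n-s$. This contradicts $\dim_HC\ge\dim_{tH}C=n$.
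\end{proof}

\section{Application II: A Suslinian continuum of full dimension}\label{s:suslin}

In this section we answer Problem~\ref{p:disjoint}.

\begin{theorem}\label{t:suslin}
For every $n\ge3$ there is a locally connected Suslinian continuum $K\subseteq\RR^n$ with $\dim_{tH}K=n$.
\end{theorem}

In view of Theorem~\ref{t:embed} we look for a Suslinian continuum containing a Cantor family of continua, no three of which have a common point. We take copies of one continuum $J$, indexed by the Cantor set, and glue every two of them together. The danger is that continua which keep switching between the copies could avoid each other. We choose $J$ so that every continuum is forced to contain a whole piece of a single copy.

\subsection{The base continuum}

We repeatedly replace a point by the limit segment of a $\sin(1/x)$ curve. This condensation of singularities goes back to Janiszewski \cite{Ja}, and the form used here is a resolution in the sense of Fedorchuk \cite{Fe}.

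For a finite or infinite sequence $x=(x_0,x_1,\dots)$ let $p_k(x)=(x_0,\dots,x_k)$. We define compact sets $J_k\subseteq[0,1]^{k+1}$, countable sets $R_k\subseteq J_k$ and points $a_k\in R_k$. Let $J_0=[0,1]$ and $R_0=\QQ\cap[0,1]$. Once $a_k$ is chosen, let
\begin{align*}
J_{k+1}&=\left\{\left(x,\sin^2\tfrac{1}{|x-a_k|}\right):x\in J_k\setminus\{a_k\}\right\}\cup\left(\{a_k\}\times[0,1]\right),\\
R_{k+1}&=\{(x,t)\in J_{k+1}:x\in R_k,\textrm{ and }t\in\QQ\textrm{ if }x=a_k\}.
\end{align*}
Then $p_j(J_k)=J_j$ and $p_j(R_k)=R_j$ for $j\le k$. By the usual bookkeeping we can choose the points $a_k$ so that
\begin{equation}\label{e:book}
\textrm{for every $j$ and every $b\in R_j$ there is $k\ge j$ with $p_j(a_k)=b$.}
\end{equation}
Fix a Cantor set $T\subseteq[0,1]\setminus\QQ$, and define
\begin{align*}
J&=\{x\in[0,1]^{\NN}:p_k(x)\in J_k\textrm{ for all }k\},\\
T_k&=\{x\in J:p_k(x)=a_k,\ x_{k+1}\in T\},\\
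r_k(x)&=|p_k(x)-a_k|\qquad(x\in J).
\end{align*}
Note that $p_k(J)=J_k$, so $x_{k+1}$ takes every value in $T$ on $T_k$.

\begin{lemma}\label{l:base}
\begin{enumerate}[(i)]
\item $J$ is a non-degenerate continuum with $\dim_tJ\le1$.
\item The sets $T_k$ are compact and pairwise disjoint. For all $j,k$ there is $\varepsilon>0$ with $r_j(T_k)\cap(0,\varepsilon)=\emptyset$.
\item For every non-degenerate continuum $D\subseteq J$ there are $k$ and $\varepsilon>0$ such that $T_k\subseteq D$ and $r_k(D)=[0,\varepsilon]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $p_k\colon J_{k+1}\to J_k$ is a continuous surjection between compact spaces with connected fibers, so every $J_k$ is connected. Moreover, $J_{k+1}$ is the union of a segment and countably many copies of compact subsets of $J_k$. Since $J$ is the inverse limit of the $J_k$, Fact~\ref{f:dim}(iii) gives $(i)$.

If $j\le k$ then $r_j$ is constant on $T_k$. If $j>k$ then $p_{k+1}(a_j)\in R_{k+1}$, while $p_{k+1}(T_k)=\{a_k\}\times T$ misses $R_{k+1}$. In this case $r_j$ is positive on the compact set $T_k$, and it vanishes on $T_j$. This proves $(ii)$.

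For $(iii)$ let $C\subseteq J_{k+1}$ be a continuum such that $p_k(C)$ is non-degenerate. We claim that
\begin{equation}\label{e:atomic}
C=J_{k+1}\cap p_k^{-1}(p_k(C)).
\end{equation}
Only the fiber over $a_k$ has more than one point. If $a_k\in p_k(C)$ then $|x-a_k|$ takes all small positive values on $p_k(C)$, so the closed set $C$ contains this whole fiber. This gives \eqref{e:atomic}.

It follows by induction that every non-degenerate continuum in $J_k$ meets $R_k$. Indeed, this is clear for $k=0$, and a non-degenerate continuum in $J_{k+1}$ either has non-degenerate projection and satisfies \eqref{e:atomic}, or it is a subsegment of $\{a_k\}\times[0,1]$.

Now choose $j$ such that $p_j(D)$ is non-degenerate. Applying \eqref{e:atomic} to $p_{k+1}(D)$ for all $k\ge j$, and using that $D$ is closed, we obtain $D=J\cap p_j^{-1}(p_j(D))$. As $p_j(D)$ meets $R_j$, by \eqref{e:book} there is $k\ge j$ with $p_j(a_k)\in p_j(D)$. Then $T_k\subseteq D$. The function $r_k$ vanishes on $T_k$, but not on all of $D$, since $p_k(D)$ is non-degenerate.
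\end{proof}

\subsection{Gluing the copies}

The gluing resembles Laakso's construction \cite{La}, except that every two copies will meet. Let $\Lambda=\{0,1\}^{\NN}$, with coordinatewise addition modulo $2$. Let $\Lambda_k$ be the subgroup of sequences whose first $k$ digits are $0$, so that $\Lambda_0=\Lambda$. Fix homeomorphisms $\tau_k\colon T\to\Lambda_k$ and define $g\colon J\to\Lambda$ by
\[
g(x)=\begin{cases}\tau_k(x_{k+1})&\textrm{if }x\in T_k,\\0&\textrm{if }x\notin\bigcup_kT_k.\end{cases}
\]
Identify each point $(y,x)\in\Lambda\times J$ with $(y+g(x),x)$. This is an equivalence relation whose classes have at most two elements. It is a closed relation: if $x^i\to x$ and $g(x^i)\to z$, then either some $T_k$ contains $x^i$ for infinitely many $i$, and $z=g(x)$, or else $z=0$. Hence the quotient $X$ is compact and metrizable.

Let $q\colon\Lambda\times J\to X$ be the quotient map, and define $\pr\colon X\to J$ by $\pr(q(y,x))=x$. We call the continua $L_y=q(\{y\}\times J)$ \emph{sheets}. They are homeomorphic to $J$, and every point lies in at most two of them. Since $g(T_k)=\Lambda_k$, we have
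\begin{equation}\label{e:meet}
q(\{y\}\times T_k)\cap q(\{y'\}\times T_k)\ne\emptyset\quad\textrm{if $y$ and $y'$ have the same first $k$ digits.}
\end{equation}
For $k=0$ this says that any two sheets meet, so $X$ is a continuum. The fiber $\pr^{-1}(x)$ is homeomorphic to $\Lambda$ if $g(x)=0$, and to $\{y\in\Lambda:y_i=0\}$ if $g(x)_i=1$. So the fibers are totally disconnected, and $\dim_tX\le1$ by Fact~\ref{f:dim}(iii).

\begin{lemma}\label{l:rigid}
Every non-degenerate continuum $C\subseteq X$ contains $q(\{y\}\times T_k)$ for some $y$ and $k$. Consequently $X$ is Suslinian.
\end{lemma}

\begin{proof}
As the fibers of $\pr$ are totally disconnected, $\pr(C)$ is non-degenerate. By Lemma~\ref{l:base}(iii) there is $j$ such that $r_j\circ\pr$ maps $C$ onto an interval $[0,\varepsilon]$ with $\varepsilon>0$. By Fact~\ref{f:cont}(iv), for all large $i$ there is a continuum $C_i\subseteq C$ with
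\[
r_j(\pr(C_i))=\left[\tfrac{1}{i+4},\tfrac1i\right].
\]
On $\pr(C_i)$ we have $x_{j+1}=\sin^2(1/r_j(x))$, so this coordinate takes both values $0$ and $1$ there.

Fix $m\ge1$. By Lemma~\ref{l:base}(ii), for all large $i$ the continuum $C_i$ lies in the open set $X\setminus\pr^{-1}(T_0\cup\dots\cup T_{m-1})$. Over this set the gluing does not affect the first $m$ digits of $y$, so they define a continuous function on it. This function is constant on $C_i$. As $m$ was arbitrary, the diameter of the projection of $q^{-1}(C_i)$ to $\Lambda$ tends to $0$.

Therefore a subsequence of the sets $q^{-1}(C_i)$ converges in the Hausdorff metric to a set of the form $\{y\}\times D$. Here $D$ is the limit of the continua $\pr(C_i)$, so it is a continuum on which $x_{j+1}$ takes both values $0$ and $1$. Since $C$ is closed, $q(\{y\}\times D)\subseteq C$. By Lemma~\ref{l:base}(iii) the set $D$ contains some $T_k$, which proves the first statement.

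Assign to $C$ such a number $k$ together with the first $k$ digits of $y$. There are only countably many possibilities, and by \eqref{e:meet} two continua with the same assignment intersect.
\end{proof}

\subsection{Proof of Theorem~\ref{t:suslin}}

Let $(M_k)$ be given by Theorem~\ref{t:embed} for $N_k\equiv2$. Choose a continuous surjection $\iota\colon\Lambda\to\prod_{k\ge1}\{1,\dots,M_k\}$, and let
\[
X_{k,i}=q\left(\{y\in\Lambda:\iota(y)_k=i\}\times J\right).
\]
These sets are closed, and a point lies in $X_{k,i}$ for at most two indices $i$. Let $h$ be the embedding given by Theorem~\ref{t:embed}, and put $K_0=h(X)$. For every choice of indices $i_k$ the set $\bigcap_{k\ge1}X_{k,i_k}$ contains a sheet. So no set of Hausdorff dimension less than $n-1$ is a transversal of $K_0$, and $\dim_{tH}K_0=n$ by Theorem~\ref{t:BBE}. By Lemma~\ref{l:rigid} the continuum $K_0$ is Suslinian.

It remains to achieve local connectedness. For a closed dyadic cube $Q\subseteq[0,1]^n$ meeting $K_0$, let $K(Q)$ be the union of $K_0\cap Q$ and the edges of all closed dyadic cubes $Q'\subseteq Q$ that meet $K_0$. This set is compact. Every dyadic cube shares a vertex with its parent, so the union of these edges is connected, and it is dense in $K(Q)$. Thus $K(Q)$ is a continuum. Let $K=K([0,1]^n)$. For every $j$ the set $K$ is the union of finitely many segments and the sets $K(Q)$ with $Q$ of side length $2^{-j}$. Hence $K$ is locally connected by Fact~\ref{f:cont}(v), and $\dim_{tH}K=n$ by monotonicity.

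Let $C\subseteq K$ be a non-degenerate continuum not contained in $K_0$. By Fact~\ref{f:cont}(iii) it has a non-degenerate subcontinuum disjoint from $K_0$. This is covered by finitely many of the added edges, so it contains a subsegment of one of them, and hence a point of $\QQ^n$. Thus a disjoint family has only countably many members not contained in $K_0$, and $K$ is Suslinian. \qed

\section{Changing the metric and a question of Lelek}\label{s:lelek}

We now determine when the topology of a compact space allows topological Hausdorff dimension greater than $1$.

\begin{theorem}\label{t:dich}
Let $X$ be a compact metric space. If $X$ has a countable transversal then $\dim_{tH}Y\le1$ for every metric space $Y$ homeomorphic to $X$. Otherwise $\dim_{tH}Y=\infty$ for some such $Y$.
\end{theorem}

The theorem and its corollary both rest on the following lemma, which is a Cantor--Bendixson argument in the space of continua.

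\begin{lemma}\label{l:gauge}
Let $X$ be a compact metric space with no countable transversal. There are a concave gauge $\varphi$, positive on $(0,\infty)$, and constants $c_s>0$ $(s>0)$ with the following property. If $E_i\subseteq X$ and $r_i>0$ satisfy $\diam E_i\le r_i$ and $\sum_i\varphi(r_i)^s<c_s$, then $\bigcup_iE_i$ is not a transversal.
\end{lemma}

\begin{proof}
Call a family of continua \emph{small} if a countable set meets all of its members. A countable union of small families is small. So for some $\delta>0$ the compact family of all continua in $X$ of diameter at least $\delta$ is not small. Remove from it all of its relatively open small subfamilies. Their union is small by the Lindel\"of property. We are left with a non-empty compact family $\mathcal{K}$ in which no non-empty relatively open subfamily is small.

Let $\mathcal{U}\subseteq\mathcal{K}$ be non-empty and open, and let $m\in\NN^+$. For any $x_1,\dots,x_m\in X$ some member of $\mathcal{U}$ misses these points. Hence there are $\eta>0$ and a non-empty open $\mathcal{V}\subseteq\mathcal{K}$ with $\cl\mathcal{V}\subseteq\mathcal{U}$ whose members miss all the balls $B(x_i,2\eta)$. By the compactness of $X^m$ we obtain $\varepsilon>0$ and finitely many such families $\mathcal{V}$, called the \emph{successors} of $\mathcal{U}$, with the following property: given at most $m$ sets of diameter at most $\varepsilon$, there is a successor all of whose members miss these sets.

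Start from $\mathcal{K}$, and in step $k\ge1$ apply this with $m=2^k$ to each of the finitely many families produced by the previous step. Let $\varepsilon_k$ work for all of them. We may assume that $\varepsilon_k$ strictly decreases to $0$. Define
\[
\varphi(r)=\sum_{k=1}^\infty\frac{\min\{r/\varepsilon_{k+1},1\}}{k(k+1)}\qquad\textrm{and}\qquad c_s=\min\Big\{1,\ \min_{k\ge1}2^kk^{-s}\Big\}.
\]
Then $\varphi$ is a concave gauge, positive on $(0,\infty)$, and $\varphi(\varepsilon_{k+1})\ge1/k$.

Suppose that $\sum_i\varphi(r_i)^s<c_s$. Then every $r_i$ is less than $\varepsilon_1$, and for each $k$ we have $r_i\in(\varepsilon_{k+1},\varepsilon_k]$ for at most $2^k$ indices $i$. So we can choose $\mathcal{V}_0=\mathcal{K},\mathcal{V}_1,\mathcal{V}_2,\dots$ such that $\mathcal{V}_k$ is a successor of $\mathcal{V}_{k-1}$ whose members miss the sets $E_i$ with these indices. Since $\cl\mathcal{V}_k\subseteq\mathcal{V}_{k-1}$, there is a continuum in $\bigcap_k\mathcal{V}_k$. It is non-degenerate and misses every $E_i$.
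\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dich}]
The first statement follows from Theorem~\ref{t:BBE}(iii). For the second let $d$ be the metric of $X$, and let $\varphi$ be given by Lemma~\ref{l:gauge}. By concavity $\varphi\circ d$ is a metric, and it induces the same topology. Let $Y=(X,\varphi\circ d)$. A set of diameter $r$ in $X$ has diameter $\varphi(r)$ in $Y$, so every transversal $A$ of $Y$ satisfies $\mathcal{H}^s_\infty(A)\ge c_s>0$ for all $s>0$. Hence $\dim_{tH}Y=\infty$.
\end{proof}

\begin{corollary}\label{c:lelek}
A compact set $K\subseteq\RR^2$ is Suslinian iff it has a countable transversal.
\end{corollary}

\begin{proof}
A space with a countable transversal is clearly Suslinian. Suppose that $K$ has none, and let $\varphi$ and $c_1$ be given by Lemma~\ref{l:gauge}. Then the conclusion of Lemma~\ref{l:cheap} fails for $\varepsilon=c_1$, so $K$ has a $\varphi$-staircase. Lemma~\ref{l:levels} provides uncountably many pairwise disjoint non-degenerate continua in $K$.
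\end{proof}

\section{Open Problems}\label{s:open}

By countable stability, Theorem~\ref{t:plane}(iii) answers Problem~\ref{p:darboux} affirmatively for $\sigma$-compact planar sets and $c>1$. Our methods leave the other planar cases undecided.

\begin{problem}
Is the answer to Problem~\ref{p:darboux} affirmative for all Borel sets in $\RR^2$? Does every non-degenerate planar continuum have a subset of topological Hausdorff dimension exactly $1$?
\end{problem}

The planar theorem and Theorem~\ref{t:gap} exhibit two extremes, and it is natural to ask what lies between them.

\begin{problem}
Let $n\ge3$. Which sets are of the form $\{\dim_{tH}Y:\emptyset\ne Y\subseteq K\}$ for a compact $K\subseteq\RR^n$?
\end{problem}

Our examples in space become more and more complicated at smaller scales, so regular fractals may behave differently.

\begin{problem}
Do the three conclusions of Theorem~\ref{t:plane} hold for the self-similar sets of positive topological dimension in $\RR^n$ that satisfy the open set condition?
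\end{problem}

\begin{thebibliography}{99}

\bibitem{B1} R. Balka, Inductive topological Hausdorff dimensions and fibers of generic continuous functions, \emph{Monatsh. Math.} \textbf{174} (2014), 1--28.

\bibitem{B2} R. Balka, Dimensions of fibers of generic continuous maps, \emph{Monatsh. Math.} \textbf{184} (2017), 339--378.

\bibitem{BBE} R. Balka, Z. Buczolich, M. Elekes, A new fractal dimension: The topological Hausdorff dimension, \emph{Adv. Math.} \textbf{274} (2015), 881--927; arXiv:1108.4292.

\bibitem{DM} C. A. DiMarco, Topological conformal dimension, \emph{Conform. Geom. Dyn.} \textbf{19} (2015), 19--34.

\bibitem{En} R. Engelking, \emph{Dimension Theory}, North-Holland, 1978.

\bibitem{Fe} V. V. Fedorchuk, Fully closed mappings and their applications, \emph{J. Math. Sci.} \textbf{136} (2006), 4201--4292.

\bibitem{Ha} R. Hassin, Maximum flow in $(s,t)$ planar networks, \emph{Inform. Process. Lett.} \textbf{13} (1981), 107.

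\bibitem{He} D. W. Henderson, An infinite-dimensional compactum with no positive-dimensional compact subsets---a simpler construction, \emph{Amer. J. Math.} \textbf{89} (1967), 105--121.

\bibitem{Ja} Z. Janiszewski, \"Uber die Begriffe ``Linie'' und ``Fl\"ache'', \emph{Proceedings of the Fifth International Congress of Mathematicians}, Cambridge, 1912.

\bibitem{KM} J. Krasinkiewicz, P. Minc, Mappings onto indecomposable continua, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} \textbf{25} (1977), 675--680.

\bibitem{La} T. J. Laakso, Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality, \emph{Geom. Funct. Anal.} \textbf{10} (2000), 111--123.

\bibitem{Le} A. Lelek, On the topology of curves II, \emph{Fund. Math.} \textbf{70} (1971), 131--138.

\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

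\bibitem{Mi} P. Minc, Countable subsets of Suslinian continua, \emph{Proc. Amer. Math. Soc.} \textbf{135} (2007).

\bibitem{Na} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{RSW} L. R. Rubin, R. M. Schori, J. J. Walsh, New dimension-theory techniques for constructing infinite-dimensional examples, \emph{General Topology Appl.} \textbf{10} (1979), 93--102.

\bibitem{Wa} J. J. Walsh, Infinite dimensional compacta containing no $n$-dimensional $(n\ge1)$ subsets, \emph{Topology} \textbf{18} (1979), 91--95.

\end{thebibliography}

\end{document}
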